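\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SM}{\mathrm{SM}_{n,k}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ii}{\mathrm{i}}

\title{String Matching: Communication Bounds\\ without Information or Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Golovnev, G\"o\"os, Reichman, and Shinkar bounded the communication needed to find a $k$-bit pattern in an $n$-bit text when the bits are divided arbitrarily between two players. We give a short, self-contained proof of their theorem.
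\begin{itemize}[itemsep=4pt]
\item {\bf Upper bound.}~~One protocol gives both the deterministic and the randomized bound. It does not use periods of strings.
\item {\bf Lower bound.}~~We replace the information complexity argument by an inequality for nonnegative matrices, proved by an induction of a few lines. The linear lower bound for set-disjointness is not assumed; it comes out of the same proof.
\end{itemize}
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Searching a text for a word is among the most basic computational tasks. In the \emph{string matching} problem the input is a text $x\in\{0,1\}^n$ and a pattern $y\in\{0,1\}^k$. Writing $x[i,j]\coloneqq x_i\cdots x_j$, the function to be computed is
\[
\SM(x,y)\coloneqq 1\qquad\text{iff}\qquad x[s,s+k-1]=y\enspace\text{for some $s\in[n-k+1]$}.
\]
A single processor solves this problem in linear time~\cite{KMP77,KR87}. Golovnev, G\"o\"os, Reichman, and Shinkar~\cite{GGRS19} studied it from the viewpoints of communication, circuits, and learning. Our subject is their leading theorem, which addresses the following question.
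\begin{center}\itshape
If an adversary deals the bits of $(x,y)$ to Alice and Bob, how much must they communicate?
\end{center}

\subsection{Results: Communication Complexity}

We use the standard two-party model~\cite{KN97}, in which the output can be read from the transcript and the public coins. Randomized protocols err with probability at most $1/3$. The upper bound below uses only private coins, and the lower bound allows public ones. Logarithms are to base~$2$.

\begin{restatable}[Communication Complexity; {\cite[Theorem 1.1]{GGRS19}}]{theorem}{comm}
\label{thm:comm}
Let $2\le k\le n$.
\begin{itemize}
\item {\bf Upper bound:} However the input bits are divided, $\SM$ can be computed at cost
\begin{center}
\begin{tabular}{r l l}
\upshape Deterministic: & $O(\log k\cdot n/k)$ & if $k\le\sqrt n$;\\
\upshape Randomized: & $O(\log n\cdot\sqrt n)$ & if $k\ge\sqrt n$.
\end{tabular}
\end{center}
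\item {\bf Lower bound:} Let $k'\coloneqq\min(k,n-k)$. For some division of the input bits, the randomized communication complexity of $\SM$ is $\Omega(\log\log(k'+3)\cdot n/k)$, already with the pattern fixed to $y=1^k$. In particular, it is $\Omega(\log\log k\cdot n/k)$ whenever $n-k\ge k^{\Omega(1)}$.
\end{itemize}
\end{restatable}

\begin{remark}
In \cite{GGRS19} the lower bound is written with $k$ in place of $k'$. This makes no difference for $k\le n/2$. For $k$ very close to $n$ a correction is needed: at $k=n$ the function $x\mapsto\SM(x,1^k)$ is an AND of bits and costs two bits of communication. Section~\ref{sec:long} shows that the bound above is optimal for the pattern $1^k$ whenever $k>n/2$. Theorem~\ref{thm:comm} therefore contains the original statement in every case where that statement holds.
\end{remark}

\paragraph{Techniques.}
As in \cite{GGRS19}, the lower bound comes from $\OR\circ\GT$, an OR of many instances of \emph{greater-than}. The original analysis of this function combines the direct sum theorem for information cost~\cite{BJKS04}, a modified version of the Braverman--Weinstein protocol simulation, and a discrepancy bound for $\GT$~\cite{BW16}. We work directly with rectangles instead. Put nonnegative weights $A$ on the $0$-inputs of $\GT$ and $B$ on its $1$-inputs, so that $A-B$ has small norm. For a nonnegative vector $g$, split
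\[
Ag=\min(Ag,Bg)+\max(Ag-Bg,0).
\]
The first piece is dominated by the weight of $1$-inputs, and the second piece is a short vector. Doing this once for each instance shows that a large rectangle cannot avoid the $1$-inputs of $\OR\circ\GT$ (Lemma~\ref{lem:split}).

The original randomized protocol distinguishes cases according to the periods of a prefix of~$y$, and uses the periodicity lemma of~\cite{LS62} to isolate one candidate position in each interval. We let the players learn \emph{both ends} of $y$. Bob can then slide a single fingerprint across an interval and test all its candidates, so nothing needs to be isolated.

\section{More related work}

\paragraph{Greater-than.}
Tight randomized lower bounds for one instance of $\GT$ appear in \cite{Vio15,BW16,RS15}. Srinivasan and Yehudayoff~\cite{SY23} found its asymptotic discrepancy by weighting the inputs with a Hilbert matrix, and we take this choice of weights from them. The norm estimate it requires is Hilbert's inequality with Schur's constant; the proof we include is due to Toeplitz (see \cite[Chapter 10]{Ste04}). The complexity of $\OR\circ\GT$ was asked about by Watson~\cite{Wat18} and settled in~\cite{GGRS19}. Another route to it uses the equivalence of one-sided and two-sided information complexity~\cite{GJPW18}, and again needs the results of \cite{BJKS04,BW16}.

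\paragraph{Disjointness and corruption.}
The linear lower bound for set-disjointness is due to Kalyanasundaram and Schnitger~\cite{KS92}, with later proofs in \cite{Raz92,BJKS04}. Lemma~\ref{lem:split} is a \emph{corruption} bound in the tradition of Yao~\cite{Yao83} and Razborov~\cite{Raz92}, but we have not seen it or its proof elsewhere. Norms of tensor products also drive the direct product theorems for discrepancy~\cite{Sha03,LSS08}, which concern XOR rather than OR. Kaibel and Weltge~\cite{KW15} use a short induction over coordinates for unique disjointness, in the setting of rectangles that make no errors.

\paragraph{Protocols for string matching.}
Our protocol combines two known ideas. Having Alice report the first and last position consistent with her bits comes from the deterministic protocol of~\cite{GGRS19}. Sliding fingerprints are due to Karp and Rabin~\cite{KR87}.

\section{Communication Complexity}

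This section contains the whole proof of Theorem~\ref{thm:comm}, which we repeat for convenience.
\comm*

\subsection{Fingerprints of strings}

Fix a prime $p$ between $3n^2$ and $6n^2$, and choose $r\in\mathbb F_p$ uniformly. The \emph{fingerprint} of $z\in\{0,1\}^k$ is $\phi(z)\coloneqq\sum_{q=1}^k z_q r^{k-q}\in\mathbb F_p$. It has three useful properties.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item If $z\ne z'$, then $\phi(z)=\phi(z')$ with probability at most $k/p\le 1/(3n)$, since a nonzero polynomial of degree less than $k$ has fewer than $k$ roots.
\item If both players know $r$ and the bits of $z$ are divided between them, Bob can learn $\phi(z)$ from $O(\log n)$ bits: Alice sends the sum of the terms that she owns.
\item Fingerprints slide: $\phi(x[s+1,s+k])=r\cdot\phi(x[s,s+k-1])-x_sr^k+x_{s+k}$.
\end{enumerate}

\subsection{Upper bound}

Both upper bounds follow from the next lemma. When $k\le\sqrt n$ we have $k\le n/k$, so its deterministic cost is $O(\log k\cdot n/k)$. When $k\ge\sqrt n$ we use its randomized part with $w\coloneqq\lceil\sqrt n\,\rceil$.

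\begin{lemma}\label{lem:ub}
For every division of the input bits, $\SM$ has a deterministic protocol of cost $O(k+\log k\cdot n/k)$, and, for each $w\in[k]$, a randomized protocol of cost $O(w+\log n\cdot n/w)$.
\end{lemma}

\begin{proof}
The players begin by exchanging the first $w$ and the last $w$ bits of $y$. Call a starting position $s$ \emph{plausible} if, among the first $w$ and the last $w$ bits of the window $x[s,s+k-1]$, every bit owned by Alice equals the corresponding bit of $y$. Alice knows which positions are plausible, and every occurrence of $y$ starts at one of them.

Cut $[n-k+1]$ into $O(n/w)$ intervals of length at most $w$. For each interval, Alice either says that it has no plausible position, or sends its first and last plausible positions $i\le j$. This takes $O(\log(w+1))$ bits per interval. The plausibility of $i$ and $j$ reveals Alice's bits at the start of window $i$ and at the end of window $j$. So Bob now knows
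\begin{equation}\label{eq:known}
x[i,\,i+w-1]\qquad\text{and}\qquad x[j+k-w,\,j+k-1].
\end{equation}
It remains for him to test the starting positions $i,\ldots,j$. Note that $j-i<w$.

\paragraph{Deterministic protocol.}
Take $w=k$. Then \eqref{eq:known} covers all of $x[i,j+k-1]$, and Bob knows $y$. He tests every position himself and announces the answer.

\paragraph{Randomized protocol.}
Alice chooses and sends $r$. Using (2), she lets Bob learn $\phi(y)$ and, for each interval with a plausible position, $\phi(x[i,i+k-1])$. For $i\le s<j$ both $x_s$ and $x_{s+k}$ appear in~\eqref{eq:known}. Hence by (3) Bob can compute the fingerprints of all windows starting at $i,\ldots,j$. He announces a match iff one of the computed fingerprints equals $\phi(y)$. No occurrence is missed, and by (1) a false match has probability at most $n\cdot 1/(3n)=1/3$.
\end{proof}

\subsection{Lower bound}

For $a,b\in[\ell]^m$, let $(\OR_m\circ\GT_\ell)(a,b)\coloneqq1$ iff $a_j\ge b_j$ for some $j\in[m]$. Alice holds $a$ and Bob holds~$b$. If $k'\le1$, then $n/k\le 3/2$, and the theorem only asserts that a nonconstant function needs some communication. For $k'\ge2$ the lower bound is the combination of two lemmas.

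\begin{lemma}\label{lem:reduction}
Let $\ell\coloneqq k'+1$. For some $m\ge n/(5k)$ and some division of the bits of $x$, the function $\OR_m\circ\GT_\ell$ reduces to $x\mapsto\SM(x,1^k)$ without communication.
\end{lemma}

\begin{lemma}\label{lem:orgt}
For all $m\ge1$ and $\ell\ge3$, every randomized protocol for $\OR_m\circ\GT_\ell$ has cost $\Omega(m\cdot\log\log\ell)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
As in \cite{GGRS19}, we turn a comparison into the length of a run of ones. Encode $(a,b)\in[\ell]^2$ by the block
\[
\underbrace{0^{b-1}1^{\ell-b}}_{\text{Bob's $\ell-1$ bits}}\quad
\underbrace{1^{k-\ell+1}}_{\text{fixed}}\quad
\underbrace{1^{a-1}0^{\ell-a}}_{\text{Alice's $\ell-1$ bits}}.
\]
Its ones form a single run of length $k+a-b$, so it contains $1^k$ iff $a\ge b$. Let $x$ consist of $m\coloneqq\lfloor(n+1)/(k+\ell)\rfloor$ such blocks, separated by single zeros and padded with zeros to length~$n$. Since $k+\ell\le n+1$ and $\ell\le k+1$, we have $m\ge (n+1)/(4k+2)\ge n/(5k)$.
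\end{proof}

Lemma~\ref{lem:orgt} rests on the following inequality. Here $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. Nonnegativity, inequalities between vectors, $\min$, and $\max$ are all entrywise.

\begin{lemma}\label{lem:split}
Let $0<\eps\le1/2$. Let $A_1,B_1,\ldots,A_m,B_m$ be nonnegative square matrices of the same order, with $\|A_j\|\le1$ and $\|A_j-B_j\|\le\eps$ for all $j$. Put
\[
U\coloneqq A_1\cdots A_m,\qquad
V\coloneqq\sum_{j=1}^m A_1\cdots A_{j-1}B_jA_{j+1}\cdots A_m.
\]
Then for every real $t$ and all nonnegative vectors $f,g$,
\[
f^\T(tU-V)g~\le~2^m\eps^{m-t}\,\|f\|\,\|g\|.
\]
\end{lemma}

\begin{proof}
We induct on $m$. For $m=0$ we have $U=I$ and $V=0$, and the claim follows from $0\le f^\T g\le\|f\|\|g\|$ and $t\le\eps^{-t}$. For $m\ge1$, let $U',V'$ be formed from the first $m-1$ pairs, so that $U=U'A_m$ and $V=V'A_m+U'B_m$. Write $A_mg=u+v$, where
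\[
u\coloneqq\min(A_mg,\,B_mg),\qquad v\coloneqq\max(A_mg-B_mg,\,0).
\]
Both vectors are nonnegative, $\|u\|\le\|A_mg\|\le\|g\|$, and $\|v\|\le\|(A_m-B_m)g\|\le\eps\|g\|$. Using first $B_mg\ge u$ and $f^\T U'\ge0$, and then the induction hypothesis, we get
\begin{align*}
f^\T(tU-V)g
&~\le~ f^\T(tU'-V')(u+v)-f^\T U'u\\
&~=~ f^\T\big((t-1)U'-V'\big)u+f^\T(tU'-V')v\\
&~\le~ 2^{m-1}\eps^{m-t}\|f\|\|u\|+2^{m-1}\eps^{m-1-t}\|f\|\|v\|
~\le~2^m\eps^{m-t}\|f\|\|g\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orgt}]
Let $h\coloneqq\sum_{d=1}^{\ell-1}1/d\ge\ln\ell$ and $\eps\coloneqq\pi/h$. Fix an absolute constant $L$ such that $\eps\le2^{-40}$ for all $\ell\ge L$. Until the last paragraph of the proof we assume $\ell\ge L$.

\paragraph{Weights for one instance.}
Define $\ell\times\ell$ matrices by
\[
A(a,b)\coloneqq\begin{cases}\dfrac1{h\,(b-a)}&\text{if }a<b,\\[2mm] 0&\text{otherwise,}\end{cases}
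\qquad\qquad B\coloneqq A^\T.
\]
Thus $A$ is supported on $0$-inputs of $\GT_\ell$ and $B$ on $1$-inputs. The entries of each sum to
\[
S\coloneqq\frac1h\sum_{d=1}^{\ell-1}\frac{\ell-d}{d}=\ell-\frac{\ell-1}{h}\ge\frac\ell2.
\]
We have $\|A\|\le1$, because $A$ is a convex combination of shift matrices. The bound $\|A-B\|\le\eps$ is Hilbert's inequality, which we now verify. For an integer $d$, the integral $\frac{\ii}{2\pi}\int_0^{2\pi}(\theta-\pi)e^{\ii d\theta}\,d\theta$ equals $1/d$ if $d\ne0$, and $0$ if $d=0$. So for $f,g\in\mathbb R^\ell$, with $\hat f(\theta)\coloneqq\sum_a f_ae^{\ii a\theta}$ and $\hat g$ defined likewise,
\[
h\cdot f^\T(A-B)g=\sum_{a\ne b}\frac{f_ag_b}{b-a}
=\frac{\ii}{2\pi}\int_0^{2\pi}(\theta-\pi)\,\overline{\hat f(\theta)}\,\hat g(\theta)\,d\theta .
\]
By $|\theta-\pi|\le\pi$, Cauchy--Schwarz, and Parseval, this is at most $\pi\|f\|\|g\|$ in absolute value.

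\paragraph{Weights for $m$ instances.}
Let $A_j\coloneqq I^{\otimes(j-1)}\otimes A\otimes I^{\otimes(m-j)}$, and define $B_j$ from $B$ in the same way. These matrices satisfy the hypotheses of Lemma~\ref{lem:split}. The matrix $U=A^{\otimes m}$ is supported on $0$-inputs of $\OR_m\circ\GT_\ell$, and its entries sum to $S^m$. The matrix $V$ is supported on $1$-inputs, and its entries sum to $mS^m$.

\paragraph{Counting rectangles.}
Consider a protocol of cost $c$, and let $P(a,b)$ be the probability that it outputs~$0$ on $(a,b)$. Put $M\coloneqq\frac{3m}4U-V$. Since $P\ge2/3$ on $0$-inputs and $P\le1/3$ on $1$-inputs,
\[
\sum_{a,b}P(a,b)M(a,b)~\ge~\frac23\cdot\frac{3m}4S^m-\frac13\,mS^m~\ge~\frac16\Big(\frac\ell2\Big)^m.
\]
For any fixing of the coins, the inputs with output $0$ are partitioned into at most $2^c$ rectangles. The sum of $M$ over a rectangle is $f^\T Mg$ for $0/1$ vectors $f,g$, and $\|f\|\|g\|\le\ell^m$. Lemma~\ref{lem:split} with $t=3m/4$ therefore gives, after averaging over the coins,
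\[
\sum_{a,b}P(a,b)M(a,b)~\le~2^c\cdot2^m\eps^{m/4}\ell^m.
\]
Comparing the two bounds and using $\log(1/\eps)\ge40$, we conclude that
\[
c~\ge~\frac m4\log\frac1\eps-2m-3~\ge~\frac m8\log\frac1\eps~=~\Omega(m\cdot\log\log\ell).
\]

\paragraph{Small $\ell$.}
For $3\le\ell<L$ we need only the bound $\Omega(m)$, which is trivial if $m<L$. For $a,b\in[L]$, we have $a\ge b$ iff some $s\in[L]$ satisfies both $a\ge s$ and $s\ge b$. Each of these $L$ conjunctions is an instance of $\GT_\ell$: Alice uses $2$ if $a\ge s$ and $1$ otherwise, while Bob uses $2$ if $s\ge b$ and $3$ otherwise. Filling unused coordinates with the pair $(1,3)$, we have reduced $\OR_{\lfloor m/L\rfloor}\circ\GT_L$ to $\OR_m\circ\GT_\ell$. The case already proved now gives $\Omega(m)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:comm}.

\begin{remark}
On $\{1,2\}\times\{2,3\}$ the function $\GT_\ell$ is the AND of two bits. So the last paragraph also proves the $\Omega(m)$ bound for set-disjointness, although with a very poor constant.
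\end{remark}

\subsection{A better bound for long patterns?}\label{sec:long}

Finally, we check that $k'$ cannot be replaced by $k$ for the pattern $1^k$. This subsection is not used above. It relies on the fact that two numbers in $[\ell]$ can be compared, with any constant error probability, using $O(\log\log(\ell+3))$ bits of randomized communication~\cite{Nis93}.

\begin{observation}
If $k>n/2$, then for every division of the bits, $x\mapsto\SM(x,1^k)$ has a randomized protocol of cost $O(\log\log(n-k+4))$.
\end{observation}

\begin{proof}
Every window contains position $k$. Hence a zero at position $q\le k$ rules out exactly the starting positions $s\le q$, and a zero at position $q>k$ rules out exactly those with $s\ge q-k+1$. The starting positions not ruled out by one player's zeros thus form a subinterval of $[n-k+1]$. The pattern occurs iff the two players' intervals meet. After checking that neither interval is empty, the players decide this with two comparisons of endpoints.
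\end{proof}

\end{document}
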